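\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TW}{\mathrm{TW}_{\mathrm{DH}}}
\newcommand{\MB}{\mathcal{M}_{\mathrm{B}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mer}{\mathrm{Mer}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tV}{\widetilde V}
\newcommand{\tY}{\widetilde Y}

\title[Hereditary non-algebraicity of twistor spaces]{Hereditary non-algebraicity and equivariant non-definability of Deligne--Hitchin twistor spaces}
\author{Claude}
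\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Deligne--Hitchin twistor space of a smooth complex projective variety of any dimension, for any reductive group, is algebraizable only when the character variety is finite. More generally, an irreducible $\CC^*$-invariant subspace is algebraizable exactly when it lies in a Higgs fiber or is an orbit closure. The remaining invariant subspaces have odd dimension, and their meromorphic maps to K\"ahler manifolds factor through $\PP^1$. For curves and the groups $\GL(n,\CC)$ and $\SL(n,\CC)$, we also prove that a semialgebraic complex analytic structure with definable circle action exists exactly when the rank is one or the genus is at most one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Nonabelian Hodge theory relates local systems on a smooth projective variety to Higgs bundles by means of harmonic metrics \cite{Hit87,Sim92}. Following an idea of Deligne, Simpson placed both kinds of objects in the Hodge moduli space of $\lambda$-flat bundles, and used the Riemann--Hilbert correspondence to join the Hodge moduli spaces of the variety and of its conjugate \cite[Section~4]{Sim97}. The result is the \emph{Deligne--Hitchin twistor space}, a complex space over $\PP^1$ which is covered by two algebraic charts and carries an action of $\CC^*$.

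Huang recently proved that this space is not algebraizable for a curve of positive genus and the groups $\GL(n,\CC)$, $n\geq1$, and $\SL(n,\CC)$, $n\geq2$, and that neither is its stable locus in genus at least two \cite[Theorem~1.1]{Hua26}. His obstruction comes from families built out of rank one objects, whose meromorphic functions can be computed from a lattice. He also constructed semialgebraic atlases in rank one and in genus one, and left their existence open in the other cases \cite[Theorem~1.3 and Remark~4.4]{Hua26}. An earlier related result is Verbitsky's theorem that the twistor space of a compact hyperK\"ahler manifold has algebraic dimension one \cite{Ver14}.

In higher dimension, a component of the character variety may be very singular, and there is no evident supply of rank one families inside it. We give an obstruction which needs neither smoothness nor such families, and which applies to subspaces that are not assumed to contain a single twistor line.

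Let $X$ be a connected smooth complex projective variety and $G$ a complex reductive group. We write $\MB(X,G)$ for the character variety and $\pi:\TW(X,G)\to\PP^1$ for the twistor space. Over $\CC^*$ the latter is $\MB(X,G)\times\CC^*$, with the action $t\cdot(v,\lambda)=(v,t\lambda)$. The fibers over $0$ and $\infty$ are the \emph{Higgs fibers}. By an \emph{invariant subspace} we mean a reduced irreducible closed analytic subspace preserved by $\CC^*$, and we call it \emph{horizontal} if it lies in neither Higgs fiber. As in \cite{Hua26}, a complex space is \emph{algebraizable} if it is isomorphic to $T^{\mathrm{an}}$ for some scheme $T$ locally of finite type over $\CC$. No compatibility with $\pi$, with the action or with the charts is required.

\begin{thm}\label{thm:main}
An invariant subspace of $\TW(X,G)$ is algebraizable if and only if it lies in a Higgs fiber or is the closure of one orbit. In particular, $\TW(X,G)$ is algebraizable if and only if $\MB(X,G)$ is a finite set.
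\end{thm}

The non-algebraicity persists after removing an analytic subset of codimension at least two, so that it includes the assertion of \cite{Hua26} on stable loci (Remark~\ref{rem:stable}). It follows from a more precise result.

\begin{thm}\label{thm:structure}
Let $Y\subset\TW(X,G)$ be a horizontal invariant subspace, and let $V$ be its fiber over $1$.
\begin{enumerate}
\item The dimension of $V$ is even, and $V$ is an algebraic subvariety of $\MB(X,G)$.
\item Every irreducible hypersurface of $Y$ is contained in a fiber of $\pi$.
\item Every meromorphic map from $Y$ to a K\"ahler manifold factors through $\pi$. In particular, $\Mer(Y)=\CC(\lambda)$.
\end{enumerate}
\end{thm}

The spaces $V$ which occur here are exactly the irreducible subvarieties that are algebraic in the de Rham moduli spaces of both $X$ and $\overline X$ (see Lemma~\ref{lem:charts}). Thus these two algebraic structures share no subvariety of odd dimension, and all the subvarieties they share are algebraic for the Betti structure too. This may be compared with Simpson's results on subvarieties compatible with several algebraic structures in rank one \cite{Sim93}.

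In Section~\ref{sec:metrics}, we take K\"ahler forms on the two charts and move them along the orbits from the fibers over $R^{-1}$ and $R$ to the character variety. Their sum has a global potential, which we show to be close to the energy of the harmonic metric. In Section~\ref{sec:currents}, this gives two estimates for one Monge--Amp\`ere mass on $V$: a lower bound of order $R^k$ and an upper bound of order $R^{2\lfloor k/2\rfloor}$, where $k=\dim V$. Hence $k$ is even. The same comparison in dimension $k-1$ then shows that closed positive $(1,1)$-currents generically vanish along the fibers of $\pi$.

In Section~\ref{sec:definable}, we turn to definable complex analytic structures in the sense of \cite{BBT23}.

\begin{thm}\label{thm:definable}
\leavevmode
\begin{enumerate}
\item Let $Y\subset\TW(X,G)$ be a horizontal invariant subspace with $\dim Y>1$. In no o-minimal expansion of the real field does $Y$ have a definable complex analytic structure for which $\pi$ and the action of $\RR_{>0}$ are definable.
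\item Let $X$ be a curve of genus $g$, and let $G=\GL(n,\CC)$ or $\SL(n,\CC)$. Then $\TW(X,G)$ has an $\RR_{\mathrm{alg}}$-definable complex analytic structure for which the action of $S^1$ is definable if and only if $g\leq1$ or $n=1$. For $g,n\geq2$, the stable locus has no such structure either.
\end{enumerate}
\end{thm}

The existence statement in (2) is due to Huang, whose atlases turn out to be compatible with the circle. The converse settles the equivariant form of his question. It does not settle the form with no condition on the action (Remark~\ref{rem:scope}).

\section{Harmonic metrics and determinant lines}\label{sec:metrics}

In this section, $S$ is a smooth projective curve of genus at least two with a fixed K\"ahler metric. Put $Z=\TW(S,\GL(n,\CC))$ and $M=\MB(S,\GL(n,\CC))$, and let $Z^+$ and $Z^-$ be the Hodge charts containing the fibers over $0$ and $\infty$. We write $dd^c=i\partial\bar\partial$. For an endomorphism-valued $(1,0)$-form $\xi$, we set $\|\xi\|^2=\|\xi^*\|^2=i\int_S\tr(\xi\wedge\xi^*)$. The letter $C$ denotes a constant which may change from line to line.

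A \emph{harmonic bundle} is a Hermitian bundle $(E,h)$ with a unitary connection $D$ and an endomorphism-valued $(1,0)$-form $\theta$ satisfying $\bar\partial_D\theta=0$ and $F_D+[\theta,\theta^*]=0$. It determines a \emph{preferred section} of $\pi$, whose value at $\lambda\in\CC^*$ is given by the flat connection
\begin{equation}\label{eq:preferred}
\nabla=D+\lambda^{-1}\theta+\lambda\theta^*.
\end{equation}
We use two standard facts. First, for all $X$ and $G$, the preferred sections define a homeomorphism $\MB(X,G)\times\PP^1\to\TW(X,G)$ \cite[Section~4]{Sim97}, and the corresponding metric on a stable $\lambda$-flat bundle is unique up to a constant (see also \cite[Theorem~1.1]{Moc09} and \cite{HH22}). Second, a sequence of harmonic bundles of rank $n$ on $S$ with $\|\theta\|$ bounded has a subsequence which converges smoothly after unitary gauge transformations \cite{Hit87}, \cite[Section~7]{Sim94b}.

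Consequently, the function $\mu=\|\theta\|^2$, taken to be constant on each preferred section, is continuous and proper on $Z$. It is invariant under $S^1$. For $t\in\RR$, define
\[
\iota_t:M\longrightarrow Z,\quad v\longmapsto(v,e^{-t}),\qquad \mu_t=\mu\circ\iota_t.
\]
Denote by $\theta^\flat$ the pointwise orthogonal projection of $\theta$ to the image of $\mathrm{ad}\,\theta$.

\begin{lem}\label{lem:normal}
Every harmonic bundle of rank $n$ on $S$ satisfies $\sup|\theta|\leq C\|\theta\|$ and $\|\theta^\flat\|^2\leq C\|\theta\|^{3/2}$.
\end{lem}

\begin{proof}
The Bochner formula gives $\Delta|\theta|^2\geq C^{-1}|[\theta,\theta^*]|^2-C|\theta|^2$. The mean value inequality yields the first assertion, and integration yields $\|[\theta,\theta^*]\|_{L^2}\leq C\|\theta\|$. By H\"older's inequality, it remains to prove
\begin{equation}\label{eq:matrix}
|\Phi^\flat|^2\leq C|\Phi|\,|[\Phi,\Phi^*]|^{1/2}
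\end{equation}
for a matrix $\Phi$, and we may assume $|\Phi|=1$.

In a suitable unitary basis, $\Phi=\Phi_0+U$ with $\Phi_0$ diagonal and $U$ strictly upper triangular. The first $j$ diagonal entries of $[\Phi,\Phi^*]$ have sum $\sum_{a\leq j<b}|U_{ab}|^2$, which gives Henrici's inequality $|U|^2\leq C|[\Phi,\Phi^*]|$. Put $\delta=|U|^{1/2}$. It suffices to show that $|\Phi^\flat|\leq C\delta$, and this is clear unless $0<\delta<1/4$.

Consider the connected components of the union of the discs of radius $\delta$ about the eigenvalues. On their boundaries, which have length $O(\delta)$, the resolvents of $\Phi$ and $\Phi_0$ differ by $O(\delta^{-2}|U|)=O(1)$. Hence the corresponding spectral projectors $\Pi_j$ of $\Phi$ differ from those of $\Phi_0$ by $O(\delta)$. Choose an eigenvalue $z_j$ in each component. Then $\Psi=\sum\bar z_j\Pi_j$ commutes with $\Phi$ and satisfies $|\Phi^*-\Psi|=O(\delta)$. As $\Psi^*$ is orthogonal to the image of $\mathrm{ad}\,\Phi$, we obtain $|\Phi^\flat|\leq|\Phi-\Psi^*|=O(\delta)$.
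\end{proof}

Embed $M$ in an affine space by finitely many trace functions $x_j$, and let $\ell=\log(1+\sum|x_j|^2)$. The holonomy of $D+\theta+\theta^*$ along a fixed loop has norm at most $\exp(C\sup|\theta|)$, so the lemma gives
\begin{equation}\label{eq:betti}
0\leq\ell\leq C(1+\sqrt{\mu_0}).
\end{equation}

Fix a square root $K_S^{1/2}$, and associate to a $\lambda$-flat bundle $E$ the line $\mathcal L^+=\det R\Gamma(S,E\otimes K_S^{1/2})^{-1}$. A positive power of $\mathcal L^+$ descends to an ample line bundle on $Z^+$. Indeed, take for $\mathcal O_S(1)$ a power of $K_S^{1/2}$, and let $P$ be the Hilbert polynomial. The polarization in the construction of $Z^+$ (\cite[Section~4]{Sim94a}, \cite[Proposition~4.1]{Sim97}) is
\[
\det R\Gamma(E(l))^{P(m)}\otimes\det R\Gamma(E(m))^{-P(l)},\qquad l\gg m\gg0.
\]
This is a positive power of $\mathcal L^+$, because $\chi(E\otimes K_S^{1/2})=0$ and the class of $K_S^{j/2}$ in $K_0(S)$ is an affine function of $j$. The conjugate curve gives $\mathcal L^-$ on $Z^-$ in the same way.

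We regard $\mathcal L^\pm$ as $\mathbb Q$-line bundles, and describe a metric by its \emph{weight} $-2\pi\log|\sigma|^2$ in a local frame $\sigma$. Choose Fubini--Study weights $\varphi_\pm$ from projective embeddings of $Z^\pm$, and put
\[
\alpha=dd^c\varphi_+,\qquad\beta=dd^c\varphi_-,\qquad
\alpha_r=\iota_r^*\alpha,\qquad\beta_r=\iota_{-r}^*\beta.
\]
The bundles $\iota_t^*\mathcal L^\pm$ on $M$ do not depend on $t$, since the action leaves the underlying holomorphic bundles unchanged.

We next construct a flat metric on their tensor product. This is a form of the known relation between the determinant lines of a curve and of its conjugate, which underlies the hyperholomorphic line bundle \cite{Hit13,FW15,EFW21}. Given a flat bundle $(E,\nabla)$ and any metric $h$, let $D_\pm$ be the unitary connections with $D_+^{0,1}=\nabla^{0,1}$ and $D_-^{1,0}=\nabla^{1,0}$, and let $F_\pm$ be their curvatures. Let $q_\pm(h)$ be the weights of the Quillen metrics on $\mathcal L^\pm$. For a holomorphic family $\nabla=d+B_z$ with fixed metric, and for a variation $\dot h=hs$ with fixed connection, respectively, the curvature and anomaly formulas \cite{Qui85,BGS88} read
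\begin{gather}
\partial_z\partial_{\bar z}q_+=\|\partial_zB^{0,1}\|^2,\qquad
\partial_z\partial_{\bar z}q_-=\|\partial_zB^{1,0}\|^2,\label{eq:curvature}\\
\dot q_\pm=\pm i\int_S\tr(sF_\pm).\label{eq:anomaly}
\end{gather}
The twist by $K_S^{1/2}$ removes the terms involving the curvature of $S$.

Set $\mathcal E(h)=\|\nabla-D_+\|^2$. In flat frames, $\mathcal E(h)=i\int\tr(h^{-1}\partial h\wedge h^{-1}\bar\partial h)$, and integration by parts gives $\dot{\mathcal E}=i\int\tr(s(F_+-F_-))$. In unitary frames, $\mathcal E(h)=\|B^{1,0}+(B^{0,1})^*\|^2$, and the cross term in this expression is pluriharmonic in $B$. Therefore
\[
q_0=q_+(h)+q_-(h)-\mathcal E(h)
\]
is independent of $h$ and pluriharmonic in holomorphic families. It is continuous and invariant on the representation variety, so it descends to a continuous weight on $\mathcal L^+\otimes\mathcal L^-$ over $M$.

A holomorphic map from a manifold to $M$ lifts locally to a family of representations away from a nowhere dense analytic subset, as one sees by decomposing into irreducible summands. The pullback of $q_0$ is pluriharmonic there, and hence everywhere by continuity. Thus
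\[
\psi_r=\iota_r^*\varphi_++\iota_{-r}^*\varphi_--q_0
\]
is a function on $M$ which, after pullback to any complex manifold, is smooth and satisfies
\begin{equation}\label{eq:potential}
dd^c\psi_r=\alpha_r+\beta_r.
\end{equation}
We estimate $\psi_r$ by following the harmonic metric along an orbit. This flow and its first variation were studied in \cite{HH22}.

\begin{prop}\label{prop:energy}
For all $t\in\RR$, one has
\begin{equation}\label{eq:energy}
\frac{\mu_0}{\cosh^2t}\leq\mu_t\leq C\Bigl(1+\frac{\mu_0}{\cosh^2t}\Bigr).
\end{equation}
Moreover, for every $A\geq1$ there is a constant $C_A$ such that, for all $r\geq1$,
\begin{equation}\label{eq:psi}
|\psi_r-4\mu_0|\leq C_A\bigl(r+\mu_0^{3/4}\bigr)\qquad\text{on }\{\mu_0\leq Ae^{2r}\}.
\end{equation}
\end{prop}

\begin{proof}
Fix a semisimple flat bundle $(E,\nabla)$. Every metric $h$ gives a unique decomposition \eqref{eq:preferred} with $\lambda=e^{-t}$ and $D$ unitary, in which $\nabla-D_+=2\cosh t\cdot\theta$. Flatness gives
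\[
e^tF_+-e^{-t}F_-=-4\cosh^2t\cdot\bar\partial_D\theta,
\]
and $h$ defines a harmonic bundle exactly when this expression vanishes. For such a metric $h_t$, we have
\begin{equation}\label{eq:harmonic}
e^tF_+=e^{-t}F_-=-2\cosh t\,[\theta,\theta^*],\qquad
\mathcal E(h_t)=4\mu_t\cosh^2t.
\end{equation}
The linearization of $e^tF_+-e^{-t}F_-$ in $h$ is a self-adjoint elliptic operator with quadratic form $e^t\|\nabla^{0,1}s\|^2+e^{-t}\|\nabla^{1,0}s\|^2$. For irreducible $\nabla$ its kernel consists of the scalars, while $\int\tr F_\pm=0$. The implicit function theorem, applied to each irreducible summand, therefore allows us to choose $h_t$ smoothly in $t$.

Put $s=h_t^{-1}\dot h_t$ and $\nu=i\int\tr(s[\theta,\theta^*])=\langle[s,\theta],\theta\rangle$. Differentiating $e^tF_+=e^{-t}F_-$ in $t$ and pairing with $s$ gives
\[
e^t\|\nabla^{0,1}s\|^2+e^{-t}\|\nabla^{1,0}s\|^2=4\nu\cosh t.
\]
Since $\nabla^{1,0}s-(\nabla^{0,1}s)^*=2\cosh t\,[\theta,s]$, the Cauchy--Schwarz inequality yields $\|[\theta,s]\|^2\leq2\nu$. On the other hand, $\nu\leq\|[\theta,s]\|\,\|\theta^\flat\|$. By Lemma~\ref{lem:normal},
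\begin{equation}\label{eq:nu}
0\leq\nu\leq2\|\theta^\flat\|^2\leq C\mu_t^{3/4}.
\end{equation}

From \eqref{eq:anomaly} and \eqref{eq:harmonic} we obtain
\[
\dot q_+=-(1+e^{-2t})\nu,\qquad\dot q_-=(1+e^{2t})\nu,\qquad\dot{\mathcal E}=2\nu\sinh2t.
\]
Hence $\mathcal E(h_t)\geq\mathcal E(h_0)$ and $|\dot{\mathcal E}|\leq C(\cosh t)^{1/2}\mathcal E^{3/4}$. Integrating the latter inequality gives $\mathcal E(h_t)^{1/4}\leq\mathcal E(h_0)^{1/4}+C(\cosh t)^{1/2}$, which proves \eqref{eq:energy}. The same formulas give
\[
q_+(h_r)+q_-(h_{-r})-q_0=4\mu_0-\int_{-r}^r(1+e^{-2|t|})\nu\,dt,
\]
and the integral is $O(r+\mu_0^{3/4})$ by \eqref{eq:nu} and \eqref{eq:energy}.

By \eqref{eq:energy}, the maps $\iota_{\pm r}$ send $\{\mu_0\leq Ae^{2r}\}$ into compact subsets of $Z^\pm$ which do not depend on $r$. To prove \eqref{eq:psi}, it remains to show that on such a compact set the Quillen weight of the harmonic metric differs from $\varphi_\pm$ by a bounded amount. Given a sequence in this set, pass to a subsequence along which $\lambda$ converges and the harmonic bundles converge smoothly. The associated $\lambda$-flat bundles $E_j$ converge to a polystable one. Since $H^1(E(m))$ vanishes for all these bundles, we can choose convergent bases of $H^0(E_j(m))$. They give a convergent sequence in Simpson's parameter scheme, together with smoothly convergent identifications with the fibers of the universal family. Both weights are continuous along this sequence, so their difference remains bounded.
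\end{proof}

\section{Positive currents and algebraization}\label{sec:currents}

We return to arbitrary $X$ and $G$. Choose an embedding $G\subset\GL(n,\CC)$ and a morphism $S\to X$ from a curve of genus at least two which is surjective on fundamental groups; a ramified double cover of a complete intersection curve will do. These choices define an equivariant map
\[
f:\TW(X,G)\longrightarrow Z
\]
over $\PP^1$, which is algebraic on each Hodge chart and respects preferred sections. The morphism $\MB(X,G)\to M$ is finite, being a closed immersion followed by a finite morphism \cite{Vin96}. The trivializations by preferred sections then show that $f$ is proper with finite fibers. We pull back the objects of Section~\ref{sec:metrics} without changing their names.

\begin{lem}\label{lem:charts}
An invariant subspace $Y$ meets each Hodge chart in an algebraic subvariety. If $Y$ is horizontal with fiber $V$ over $1$, then the identity of $V\times\CC^*$ extends to a meromorphic map $V\times\PP^1\dashrightarrow Y$.
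\end{lem}

\begin{proof}
Since $Y$ is a component of $f^{-1}(f(Y))$, it suffices to prove the first assertion in $Z^+$. After the nilpotent cone is removed, $Z^+$ has a proper geometric quotient by $\CC^*$, which compactifies the de Rham moduli space. The same construction for the product of the Higgs fiber with $\CC$ compactifies the Higgs fiber \cite[Section~11]{Sim97}. Invariant analytic subsets descend to these quotients, where Chow's theorem applies.

The map $V\times\CC^*\to Y$ is thus algebraic in each chart, and the closure of its graph is analytic. This closure is proper over $V\times\PP^1$, because $\mu$ is proper and $\mu(v,\lambda)\leq C(1+\mu_0(v))$ by \eqref{eq:energy}.
\end{proof}

Conversely, a subvariety $V$ which is algebraic for both de Rham structures gives an invariant subspace, by taking the closure of $V\times\CC^*$ in each chart. If $V$ is a point, the lemma shows that $\pi:Y\to\PP^1$ is an isomorphism, and Theorem~\ref{thm:structure} is clear.

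From now on, $Y$ is horizontal and $k=\dim V\geq1$. Let $\tY\to Y$ be the functorial resolution \cite[Theorem~3.45]{Kol07}. The action lifts to it, so its part over $\CC^*$ is $\tV\times\CC^*$, where $\tV\to V$ is a resolution. Write $R=e^r$, and consider the compact sets
\[
\tV(A,r)=\{\mu_0\leq AR^2\}\subset\tV.
\]

We shall repeatedly use the following cutoffs. Given $A$, choose a smooth function $0\leq\rho\leq1$ on the ambient projective space of $Z^+$ whose restriction to $Z^+$ has compact support and equals one on a sufficiently large compact set. By \eqref{eq:energy}, there are constants $A'$ and $C$, independent of $r\geq1$, such that $\rho_r=\rho\circ\iota_r$ satisfies
\begin{equation}\label{eq:cutoff}
\rho_r=1\text{ on }\tV(A,r),\qquad
\operatorname{supp}\rho_r\subset\tV(A',r),\qquad
\pm dd^c\rho_r\leq C\alpha_r.
\end{equation}
There are similar cutoffs for $\beta_r$. By the Poincar\'e--Lelong formula, $\int_{\tV}\rho_r\alpha_r^k$ is a constant multiple of $\int_{\tY}\log|\lambda-e^{-r}|\,dd^c\rho\wedge\alpha^k$. The logarithms are bounded in $L^1_{\mathrm{loc}}$, and the same argument applies to $\beta_r$. Thus, for each $A$,
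\begin{equation}\label{eq:volume}
\sup_{r\geq1}\int_{\tV(A,r)}(\alpha_r^k+\beta_r^k)<\infty.
\end{equation}

The next lemma combines the arguments behind the Bedford--Taylor comparison principle and the Chern--Levine--Nirenberg inequality (see \cite[Chapter~III]{Dem12}).

\begin{lem}\label{lem:mass}
Let $T$ be a closed positive current of bidimension $(d,d)$ on $\tV$, with $d\geq1$. There are constants $A$ and $C$ such that
\[
\int_{\tV}T\wedge(dd^c\ell)^d\leq
C\liminf_{r\to\infty}R^{2\lfloor d/2\rfloor-d}\int_{\tV(A,r)}T\wedge(\alpha_r^d+\beta_r^d).
\]
\end{lem}

\begin{proof}
By \eqref{eq:betti}, we can fix $A_0$ so large that $w=R(\ell+1)$ is at most $A_0R^2$ on $\tV(A_0,r)$ for every $r\geq1$. Let $K\subset\tV$ be compact. For large $r$, the estimate \eqref{eq:psi} gives $\psi_r>w+1$ on $\{A_0R^2/2\leq\mu_0\leq A_0R^2\}$. Near $K$ it gives $\psi_r=O(r)$, so that $\psi_r<w-1$ there.

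A regularized maximum of $\psi_r$ and $w$ on $\{\mu_0<A_0R^2\}$ is therefore a smooth plurisubharmonic function which equals $w$ near $K$ and equals $\psi_r$ outside a compact subset. Stokes' theorem and \eqref{eq:potential} give
\begin{equation}\label{eq:lower}
R^d\int_KT\wedge(dd^c\ell)^d\leq\int_{\tV(A_0,r)}T\wedge(\alpha_r+\beta_r)^d.
\end{equation}

Let $a+b=d$ with $b\geq1$. Since $\beta_r\leq dd^c\psi_r$ and $|\psi_r|\leq CR^2$ on $\tV(A',r)$, the cutoffs \eqref{eq:cutoff} give, for any $A$,
\begin{align*}
\int_{\tV(A,r)}T\wedge\alpha_r^a\wedge\beta_r^b
&\leq\int\psi_r\,dd^c\rho_r\wedge T\wedge\alpha_r^a\wedge\beta_r^{b-1}\\
&\leq CR^2\int_{\tV(A',r)}T\wedge\alpha_r^{a+1}\wedge\beta_r^{b-1}.
\end{align*}
The same holds with $\alpha_r$ and $\beta_r$ exchanged. Each term in the expansion of $(\alpha_r+\beta_r)^d$ is converted to $\alpha_r^d$ or $\beta_r^d$ in at most $\lfloor d/2\rfloor$ such steps. The resulting constants do not depend on $K$, so we conclude by letting $r\to\infty$ and then exhausting $\tV$.
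\end{proof}

Let $V^\circ\subset\tV$ be the set where the generically finite map $\tV\to M$ is an immersion. Its complement is a proper analytic subset, and $dd^c\ell>0$ on $V^\circ$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}(1)]
Apply Lemma~\ref{lem:mass} to the current of integration on $\tV$. By \eqref{eq:volume},
\[
0<\int_{\tV}(dd^c\ell)^k\leq C\liminf_{r\to\infty}R^{2\lfloor k/2\rfloor-k}.
\]
Hence $k$ is even and the integral is finite. The closed analytic subset $f(V)$ of affine space thus has finite Fubini--Study volume, so it is algebraic by the theorems of Bishop \cite{Bis64} and Chow. Finally, $V$ is an irreducible component of its inverse image in $\MB(X,G)$.
\end{proof}

\begin{prop}\label{prop:currents}
Every closed positive $(1,1)$-current $\Theta$ on $\tY$ satisfies $\Theta\wedge d\lambda\wedge d\bar\lambda=0$ on $V^\circ\times\CC^*$.
\end{prop}

\begin{proof}
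Let $\tau_0\geq0$ be any smooth rotation invariant $(1,1)$-form of integral one with compact support in $\CC^*$, and let $\tau_t$ be its image under multiplication by $e^{-t}$. Taking logarithmic potentials gives $\tau_t-\tau_0=dd^cg_t$, where $g_t$ is smooth on $\PP^1$ and $|g_t|\leq|t|$. If $\pr$ denotes the projection to $\tV$, then
\[
T_t=\pr_*(\Theta\wedge\tau_t)
\]
is a closed positive $(1,1)$-current on $\tV$.

By Lemma~\ref{lem:charts}, there is a meromorphic map $\tV\times\PP^1\dashrightarrow\tY$ which is the identity over $\CC^*$. Pull $\Theta$ back to a resolution of its graph, using local potentials, and push the result forward. This extends $\Theta|_{\tV\times\CC^*}$ to a closed positive current $\widehat\Theta$ on $\tV\times\PP^1$. The current $\pr_*\widehat\Theta$ is closed and of degree zero, so it is a constant. Therefore
\begin{equation}\label{eq:slices}
T_t-T_0=dd^cw_t,\qquad w_t=\pr_*(g_t\widehat\Theta),\qquad|w_t|\leq C|t|.
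\end{equation}

Fix $A$ and the cutoffs \eqref{eq:cutoff}. On a fiber over $\lambda\in\operatorname{supp}\tau_r$, the map $\iota_r\circ\pr$ is the action of $e^{-r}/\lambda$, which stays in a fixed compact subset of $\CC^*$. Hence there is a compactly supported smooth form $\Xi$ on $\tY$, namely a cutoff times a power of a Hermitian form, such that
\[
\tau_r\wedge\pr^*(\rho_r\alpha_r^{k-1})\leq\tau_r\wedge\Xi\qquad\text{for all }r\geq1.
\]
It follows that
\[
\int\rho_rT_r\wedge\alpha_r^{k-1}\leq\int\Theta\wedge\tau_r\wedge\Xi
=\int\Theta\wedge\tau_0\wedge\Xi+\int g_r\,\Theta\wedge dd^c\Xi\leq Cr.
\]
Moreover, \eqref{eq:slices}, \eqref{eq:cutoff} and \eqref{eq:volume} give
\[
\Bigl|\int\rho_r(T_r-T_0)\wedge\alpha_r^{k-1}\Bigr|
=\Bigl|\int w_r\,dd^c\rho_r\wedge\alpha_r^{k-1}\Bigr|\leq Cr.
\]
Together with the same estimates for $T_{-r}$ and $\beta_r$, this proves
\[
\int_{\tV(A,r)}T_0\wedge(\alpha_r^{k-1}+\beta_r^{k-1})\leq Cr.
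\]

Since $k-1$ is odd, Lemma~\ref{lem:mass} now bounds $\int T_0\wedge(dd^c\ell)^{k-1}$ by $C\lim re^{-r}=0$. Thus the positive current $\Theta\wedge\tau_0$ vanishes on $V^\circ\times\CC^*$. As $\tau_0$ was arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(2) and (3)]
Suppose that $H\subset Y$ is an irreducible hypersurface on which $\pi$ is not constant. It is not invariant, since otherwise (1) would make both $k$ and $k-1$ even. Hence its part over $\CC^*$ is not contained in $V'\times\CC^*$ for any proper analytic subset $V'\subset V$. Its strict transform therefore meets $V^\circ\times\CC^*$, and the associated current of integration contradicts Proposition~\ref{prop:currents}.

Let $u$ be a meromorphic map from $Y$ to a K\"ahler manifold. The pullback of the K\"ahler form is a closed positive current on $\tY$. By the proposition, $u(v,\lambda)$ does not depend on $v$. Restricting the induced meromorphic map on $\tV\times\PP^1$ to a general curve $\{v\}\times\PP^1$ gives a holomorphic map $u_0$ on $\PP^1$ with $u=u_0\circ\pi$. The case of the target $\PP^1$ gives $\Mer(Y)=\CC(\lambda)$.
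\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An invariant subspace of a Higgs fiber is algebraic by Lemma~\ref{lem:charts}, and a horizontal orbit closure is isomorphic to $\PP^1$. Every other invariant subspace $Y$ is horizontal of dimension greater than one. The function field of an algebraization would have transcendence degree $\dim Y$ and would embed in $\Mer(Y)=\CC(\lambda)$, which is impossible.

If $\MB(X,G)$ is infinite, then some irreducible component of $\TW(X,G)$ is horizontal of dimension greater than one. It is invariant because $\CC^*$ is connected, and an algebraization of the whole space would induce one of this component. If $\MB(X,G)$ is finite, then $\pi$ is a finite map, and $\TW(X,G)$ is algebraic by GAGA.
\end{proof}

\begin{rem}\label{rem:stable}
Let $Y$ be horizontal with $\dim Y>1$, and let $Y'\subset Y$ be closed analytic of codimension at least two. Meromorphic functions extend across the inverse image of $Y'$ in the normalization, so $\Mer(Y\setminus Y')=\CC(\lambda)$ and $Y\setminus Y'$ is not algebraizable. By \cite[Lemma~2.4]{Hua26}, applied to the smooth locus of its normalization, it has no holomorphic map with finite fibers to the analytification of a quasi-separated algebraic space locally of finite type. For a curve of genus $g\geq2$, direct sums with summands of ranks $n_1$ and $n_2$ form a locus of codimension $4n_1n_2(g-1)-2\geq2$. The stable loci considered in \cite{Hua26} are therefore covered.
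\end{rem}

\section{Definable structures}\label{sec:definable}

The first part of Theorem~\ref{thm:definable} is a consequence of the lower bound \eqref{eq:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:definable}(1)]
Given such a structure, the sets
\[
\Gamma_R=\{(y,R^2\cdot y):\pi(y)=R^{-1}\}\subset Y\times Y
\]
form a definable family of real dimension $2k$. In a bounded part of a definable chart, uniform finiteness and the Cauchy--Crofton formula bound their volumes independently of $R$. Hence their volumes are bounded in every compact subset of $Y\times Y$.

On the other hand, $(\iota_r,\iota_{-r})$ maps $\tV(A_0,r)$ generically injectively into $\Gamma_R$. By \eqref{eq:energy}, the image stays in a fixed compact subset of the product of the two Hodge charts. By \eqref{eq:lower}, the integral of $(\pr_1^*\alpha+\pr_2^*\beta)^k$ over this image is at least $cR^k$ for some $c>0$ and all large $R$. This is a contradiction.
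\end{proof}

Now let $X$ be a curve of genus $g\geq2$, and let $G=\GL(n,\CC)$ or $\SL(n,\CC)$ with $n\geq2$. Denote by $Z^s$ the stable locus of $\TW(X,G)$. It is a manifold with connected Higgs fibers $Z^s_0$ and $Z^s_\infty$, and we write $T_\pi=\ker d\pi$.

Let $N^+\subset Z_0^s$ be the moduli space of stable bundles with zero Higgs field, and put $d=\dim N^+$. The $\lambda$-flat bundles whose underlying bundle is stable form a Zariski open subset $\mathcal B^+$ of the first chart. Forgetting the operator makes it a vector bundle $p_+:\mathcal B^+\to N^+$ of rank $d+1$, on which $\CC^*$ acts by scalar multiplication. Define $p_-:\mathcal B^-\to N^-$ in the same way for $\overline X$. The distribution $\ker dp_-$ is rational on the second chart, and hence meromorphic on $Z^s\setminus Z^s_0$.

\begin{prop}\label{prop:foliation}
The distribution $\ker dp_-$ does not extend meromorphically to a neighborhood of any point of $Z^s_0$.
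\end{prop}

\begin{proof}
If it extends near one point, then it extends along the whole connected hypersurface $Z^s_0$, by the Thullen type extension theorem for meromorphic functions \cite{Siu74}. The meromorphic distribution $\ker dp_-\cap T_\pi$ has rank $d$. It therefore determines a line bundle $L$ on $Z^s$ and a morphism $L\to\bigwedge^dT_\pi$ which has decomposable values and vanishes only in codimension at least two.

Let $J\subset Z_0^s$ be a general fiber of the Hitchin map. It is the Jacobian or the Prym variety of a smooth spectral curve, and has dimension $d$. The preferred sections carry it antiholomorphically to a general Hitchin fiber $J'\subset Z^s_\infty$. The tangent bundle of $J$ and its normal bundle in $Z^s_0$ are trivial, so $\bigwedge^dT_\pi|_J$ is an iterated extension of trivial line bundles. Hence $L^{-1}|_J$ has a nonzero section. Effective divisors on an abelian variety are nef, so $L$ has nonpositive degree on every curve in $J$. A curve in $J'$ is homologous in $Z^s$ to a curve in $J$ with its orientation reversed. Thus $L$ has nonnegative degree on every curve in $J'$.

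The rational map $p_-:J'\dashrightarrow N^-$ is dominant \cite{BNR89}, so our distribution is generically transverse to $J'$ in $Z^s_\infty$. If $\mathcal N$ is the normal bundle of $J'$ in $Z^s_\infty$, the composite
\[
L|_{J'}\longrightarrow\textstyle\bigwedge^dT_\pi|_{J'}\longrightarrow\bigwedge^d\mathcal N\cong\mathcal O_{J'}
\]
is therefore nonzero. By the degree inequality, it is an isomorphism. Hence $L$ defines a subbundle of $T_\pi|_{J'}$ which is everywhere complementary to $TJ'$. The normal sequence of $J'$ splits, which means that the Kodaira--Spencer map of the Hitchin fibration vanishes at $J'$.

As $J'$ is general, the Hitchin fibers of all smooth spectral curves are isomorphic, and the Jacobians of these curves are mutually isogenous. By Torelli's theorem, the curves fall into countably many isomorphism classes. By de Franchis' theorem, only countably many branch divisors then occur. This is false, because the spectral curves $y^n=q$, where $q$ is an $n$-differential with simple zeros, have uncountably many branch divisors.
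\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:definable}(2)]
Let $g,n\geq2$, and suppose that the twistor space or its stable locus has a structure as in the statement. A semialgebraic holomorphic function is algebraic, so $Z^s$ acquires a holomorphic atlas with algebraic transition maps. Call a holomorphic map \emph{Nash} if it is locally algebraic in such charts. By the identity theorem, a holomorphic map with connected source which is Nash near one point is Nash everywhere.

A coordinate $u(t,z)$ of the action near $t=1$ is semialgebraic for $|t|=1$. It therefore satisfies a nontrivial polynomial relation $P(u,t,z,\bar z)=0$ for $|t|=1$. The set $\{(t,z,\bar z):|t|=1\}$ is maximally totally real, so $P(u(t,z),t,z,w)=0$ for independent $t,z,w$. Thus the action of $\CC^*$ is Nash near $t=1$. Consequently, the scalar multiplications $\CC\times\mathcal B^\pm\to\mathcal B^\pm$ are Nash, and so are their values $p_\pm$ at zero.

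Choose Nash coordinates $x_1,\ldots,x_d,y_0,\ldots,y_d$ at a point of $N^+$ such that the $x_i$ restrict to local coordinates on $N^+$ and the $y_j$ restrict to local coordinates on the fiber of $p_+$. For a small ball $U\subset N^+$, the functions
\[
x_i(0\cdot z),\qquad\frac{\partial}{\partial t}\Big|_{t=0}y_j(t\cdot z)
\]
are Nash on $\mathcal B^+|_U$ and give a trivialization $\mathcal B^+|_U\cong U\times\CC^{d+1}$ of the vector bundle. This open set meets $\mathcal B^-$, since it contains unitary connections.

In this chart, the ratios of the Pl\"ucker coordinates of $\ker dp_-$ are meromorphic on the connected complement of $Z_0^s$. They are also algebraic functions of the coordinates, because $p_-$ is Nash. After multiplication by the leading coefficient of its equation, each of them is locally bounded near $Z_0^s$. By Riemann's extension theorem, they extend meromorphically to $\mathcal B^+|_U$. This contradicts Proposition~\ref{prop:foliation}.

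It remains to treat $g\leq1$ and $n=1$. For $g=0$ or $G=\SL(1,\CC)$, the twistor space is $\PP^1$. In the rank one atlas of \cite[Proposition~4.1]{Hua26}, the action is $t\cdot(\lambda,a,b)=(t\lambda,a,tb)$, and it is linear in the coordinates at infinity as well. The chart domains are specified by conditions on $(a-\lambda\bar b)/(1+|\lambda|^2)$, which is unchanged when $|t|=1$. So the circle preserves each chart and acts definably. In genus one, the structure of \cite[Theorem~4.2]{Hua26} is obtained from this one by equivariant fiber products and a finite quotient, to which the definable circle action descends.
\end{proof}

\begin{rem}\label{rem:scope}
The obstruction in Theorem~\ref{thm:definable}(2) does not use finiteness of the atlas or definability of $\pi$. It does use the circle action. We have not determined whether, for $g,n\geq2$, there is a semialgebraic complex analytic structure in which that action is not definable. In rank one and positive genus, the two parts of Theorem~\ref{thm:definable} show that, together with $\pi$, the action of $S^1$ can be made definable but that of $\RR_{>0}$ cannot.
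\end{rem}

\end{document}
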